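\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[hidelinks]{hyperref}
\usepackage[left=1.3in,right=1.3in,bottom=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ct}{ct}

\begin{document}

\title{Hida duality through constant terms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lafferty's refinement of Hida duality, which describes the lattice dual to the Hecke algebra in a space spanned by ordinary $\Lambda$-adic cusp forms and Eisenstein series. The constant terms of the Eisenstein series lie in different eigenspaces for a finite group permuting the cusps, and this reduces the theorem to Nakayama's lemma. One of the two original hypotheses is not needed. The original statement fails for Eisenstein series with a pole and for certain imprimitive characters. We list these cases, prove the statement in all others, and give its correct form for imprimitive characters.
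\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p\geq5$ and a positive integer $N$ prime to $p$. Let $\cO$ be the ring of integers of a complete discretely valued subfield of $\mathbb{C}_p$, and let $\pi$ be a uniformizer. Put $\Lambda=\cO\llbracket X\rrbracket$, with maximal ideal $\fm$ and fraction field $Q$. Write $M_\Lambda$ and $S_\Lambda$ for the ordinary $\Lambda$-adic modular forms and cusp forms of level $N$, and $\fH_\Lambda$ and $\fh_\Lambda$ for the Hecke algebras acting faithfully on them.

Hida's duality theorem says that $(F,H)\mapsto a_1(F|H)$ is a perfect pairing of $S_\Lambda$ with $\fh_\Lambda$ \cite[\S7.3, Theorem 5]{Hida}. The pairing sees only the coefficients $a_n$ with $n\geq1$, so to include Eisenstein series one has to control constant terms. Lafferty did this in \cite[Theorem 5.5]{La}. He deduced a formula for $\fh_\Lambda$ modulo the Eisenstein ideal, and used it to extend Ohta's proof of the Iwasawa main conjecture. Cases of that formula go back to Mazur and Wiles \cite{MW}, Emerton \cite{Em} and Ohta \cite{OhtaCM}. Since then, Shih \cite{Shih} has treated Hilbert modular forms and primitive characters by adelic methods, and Betina, Dimitrov and Pozzi \cite{BDP} have proved versions localized at a point of weight one.

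Lafferty starts from Ohta's residue exact sequence and computes residues of weight two Eisenstein series throughout the tower $X_1(Np^r)$. He then separates the series by Hecke operators, applies cuspidal duality, and handles a nonzero constant term at infinity by a further argument modelled on Emerton's. Shih also treats this last case separately. The proof given here stays at level $Np$. It uses neither Hecke eigenvalues away from $p$ nor cuspidal duality, and the cusp at infinity plays no special role in it.

\subsection{Main results}\label{ss:main}

For a Dirichlet character $\chi$, let $M_\chi$ be its modulus, $f_\chi$ its conductor and $\chi_0$ the associated primitive character. Let $\one$ be the character of modulus $1$ and $\omega$ the Teichm\"uller character. Put $u=1+p$, write $d\in\Z_p^\times$ as $\omega(d)u^{s(d)}$, and set
\[
\kappa(d)=d^2(1+X)^{s(d)}\in\Lambda^\times .
\]
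Let $v_k$ denote evaluation at $X=u^{k-2}-1$. For $\chi$ even with $p^2\nmid M_\chi$, the Kubota--Leopoldt function $\cL(\chi)\in Q^\times$ is characterized by $v_k(\cL(\chi))=L(1-k,\chi\omega^{2-k})$ for $k\geq2$, with the Euler factors at primes dividing $pM_\chi$ omitted.

Let $\theta,\psi$ be $\cO$-valued Dirichlet characters and $t$ a positive integer. We always assume that $\theta\psi$ is even, $p\nmid M_\psi t$ and $M_\theta M_\psi t\mid Np$. The associated Eisenstein series is
\[
E_{\theta,\psi;t}=\frac{\psi(0)\cL(\theta)}{2}+\sum_{\substack{d,n\geq1\\ p\nmid d}}\theta(d)\psi(n)\frac{\kappa(d)}{d}\,q^{tdn},
\]
where the first term is present only if $\psi=\one$. We call $(\theta,\psi)$ \emph{polar} if $\theta_0=\omega^{-2}$ and $\psi=\one$. With $\xi=(\theta^{-1}\psi)_0$, define an element and an ideal by the following products over primes:
\[
A_{\theta,\psi}=\cL(\xi^{-1})\prod_{\substack{\ell\mid f_\theta M_\psi\\ \ell\nmid f_\xi}}\bigl(\kappa(\ell)-\xi(\ell)\bigr),
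\qquad
\fb_{\theta,\psi}=\prod_{\substack{\ell\mid M_\theta\\ \ell\nmid pf_\theta}}\Bigl(\ell-1,\ \psi(\ell)-\theta_0(\ell)\frac{\kappa(\ell)}{\ell}\Bigr).
\]
In particular, $\fb_{\theta,\psi}=\Lambda$ when $\theta$ is primitive.

For a Hecke-stable $\Lambda$-submodule $\cV\subset M_\Lambda$, let $\fH(\cV)\subset\operatorname{End}_\Lambda(\cV)$ be the $\Lambda$-algebra generated by the operators $T_n$, $n\geq1$. Put $\cV_Q=\cV\otimes_\Lambda Q$ and
\[
\cV_0=\{F\in\cV_Q: a_n(F)\in\Lambda\text{ for all }n\geq1\}.
\]

\begin{theorem}\label{thm:main}
Suppose that $\cV_Q$ is spanned by $S_\Lambda$ and the series $E_i=E_{\theta_i,\psi_i;t_i}$, $1\leq i\leq m$. Suppose that the pairs $(\theta_i,\psi_i)$ are not polar, and are distinct modulo $\pi$ as pairs of characters of $(\Z/Np\Z)^\times$.
\begin{enumerate}
\item There are $G_i\in S_\Lambda$ such that $F_i=(E_i+G_i)/A_{\theta_i,\psi_i}$ lies in $M_\Lambda$. For any such choice,
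\[
\cV_0=S_\Lambda\oplus\Lambda F_1\oplus\dots\oplus\Lambda F_m\subset M_\Lambda .
\]
\item The pairing $\cV_0\times\fH(\cV)\to\Lambda$, $(F,H)\mapsto a_1(F|H)$, identifies $\cV_0$ with the $\Lambda$-dual of $\fH(\cV)$. It is perfect if and only if $\fb_{\theta_i,\psi_i}=\Lambda$ for all $i$.
\end{enumerate}
\end{theorem}

\begin{cor}\label{cor:ideal}
Suppose that $(\theta,\psi)$ is not polar and that $M_\theta M_\psi=N$ or $Np$. Let $I_{\theta,\psi}\subset\fh_\Lambda$ be the image of the annihilator of the eigenform $E_{\theta,\psi;1}$. Then
$\fh_\Lambda/I_{\theta,\psi}\cong\Lambda/A_{\theta,\psi}\fb_{\theta,\psi}$.
\end{cor}

Distinctness modulo $\pi$ is hypothesis (i) of \cite[Theorem 5.5]{La}. Hypothesis (ii) there is not needed. On the other hand, that statement allows polar pairs, has $f_\psi$ in place of $M_\psi$ in $A_{\theta,\psi}$, and has no condition on $\fb_{\theta,\psi}$. The next corollary shows that we recover it whenever it is true.

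\begin{cor}\label{cor:compare}
Under hypothesis \textup{(i)} of \cite[Theorem 5.5]{La}, the conclusion stated there holds if and only if none of the pairs $(\theta,\psi)=(\theta_i,\psi_i)$ has any of these properties:
\begin{enumerate}
\item[(a)] it is polar;
\item[(b)] $\xi(\ell)\equiv\ell^2\pmod\pi$ for some prime $\ell\mid M_\psi$ with $\ell\nmid f_\theta f_\psi$;
\item[(c)] $\ell\equiv1\pmod p$ and $\theta_0(\ell)\equiv\psi(\ell)\pmod\pi$ for some prime $\ell\mid M_\theta$ with $\ell\nmid f_\theta$.
\end{enumerate}
\end{cor}

For primitive characters the only exception is $(\omega^{-2},\one)$. Examples of all three kinds appear in Subsection \ref{ss:compare}. We do not revisit the application to the main conjecture.

Here is the idea of the proof. Modulo $\fm$, the forms on which all $a_n$ with $n\geq1$ vanish are the multiples of one Eisenstein family $Z\equiv1$. So these $a_n$, together with any linear form $\phi$ for which $\phi(Z)$ is a unit, generate the dual of $M_\Lambda$. We need such a $\phi$ that vanishes on $\cV$. Scaling numerators and denominators permutes the cusps, and the constant terms of $E_{\theta,\psi;t}$ form an eigenvector for this action with character $(\theta^{-1},\psi)$. The decomposition into eigenspaces supplies $\phi$, and it also separates the $E_i$.

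The preparatory material is known in substance, although we prove it. Proposition \ref{prop:exact} is a version of Ohta's exact sequence \cite{OhtaCM}, which \cite{La} takes as given. In its proof, multiplying a fixed form by $Z$ and projecting to the ordinary part is a device of Hida and Wiles (see \cite{Hida,Wiles}). Prescribing constant terms by ampleness is as in \cite{Chai,Si}, the cuspidality criterion is in \cite[\S5]{DK}, and Nakayama's lemma is used in the same way in \cite{Shih}. Constant terms of classical Eisenstein series are computed in \cite[Proposition 2.5.5]{OhtaCM} and, allowing imprimitive characters, in \cite{DK}. Constant $q$-expansions appear as the obstruction to duality in \cite{Mazur,Em}, and congruences coming from auxiliary primes in the level are studied in \cite{Mazur,PW}. What we add is the argument of Section \ref{sec:duality} and the corrected statements.

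\subsection{Outline}
Sections \ref{sec:classical} and \ref{sec:ord} state the standard facts that we use about classical and $\Lambda$-adic forms. Section \ref{sec:ct} constructs the constant term map and evaluates it on Eisenstein series. Section \ref{sec:duality} proves the results above.

\subsection{Notation and conventions}
References to \cite{La} are to the arXiv text. We fix an isomorphism $\mathbb{C}\cong\mathbb{C}_p$, write $P^\vee=\operatorname{Hom}_\Lambda(P,\Lambda)$, and give Dirichlet characters the value $0$ at non-integers. Let $\cK$ be the set of integers $k>2$ with $k\equiv2\pmod{p-1}$. These are even, and $v_k(\kappa(d))=d^k$ for $k\in\cK$. An element of $Q$ is determined by its values under infinitely many $v_k$.

Replacing $\cO$ by the integers $\cO'$ of a finite extension tensors $M_\Lambda$, $S_\Lambda$, $\cV_0$ and the Hecke algebras with the finite free $\cO$-module $\cO'$. (For $M_\Lambda$ and $S_\Lambda$ this follows from Theorem \ref{thm:control}.) Our assertions may therefore be checked over $\cO'$. We assume from now on that $\cO$ contains $\mu_{3Np}$ and the values of all characters modulo $Np$, and we put $\cO_0=\Z_p[\mu_{3N}]$.

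\section{Classical modular forms and their constant terms}\label{sec:classical}

Let $M_k$ and $S_k$ be the modular forms and cusp forms of weight $k$ on $\Gamma_1(Np)$ with $q$-expansion in $\cO\llbracket q\rrbracket$. Let $e=\lim T_p^{r!}$ be Hida's idempotent.

For a modular form $h$ of weight $k$ and coprime integers $a,c$, let $h[a,c]$ be the constant term of $h|_k\gamma$, where $\gamma\in\mathrm{SL}_2(\Z)$ has first column $(a,c)$. For $c\neq0$ we have $h[a,c]=\lim_{y\to0^+}(-icy)^kh(a/c+iy)$. Hence, if $h'(z)=h((rz+j)/n)$ with integers $j$ and $r,n>0$, then
\begin{equation}\label{eq:shift}
h'[a,c]=\Bigl(\frac gr\Bigr)^k\,h\Bigl[\frac{ra+jc}{g},\frac{nc}{g}\Bigr],\qquad g=\gcd(ra+jc,nc).
\end{equation}

The cusps of $\Gamma_1(Np)$ are the vectors $(a,c)$ of order $Np$ in $(\Z/Np\Z)^2$, modulo $(a,c)\sim\pm(a+jc,c)$. We represent them by coprime integers with $c>0$. For $k$ even and $h\in M_k$, the number $h[a,c]$ depends only on the cusp. Let $\Sigma$ be the set of cusps with $p\mid c$. The group $(\Z/Np\Z)^\times\times(\Z/Np\Z)^\times$ acts on $\Sigma$ by $(a,c)\mapsto(\alpha a,\beta c)$.

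We use two standard integrality statements.
\begin{enumerate}
\item[(C1)] If $h\in M_k$ and $p\mid c$, then $h[a,c]\in\cO$.
\item[(C2)] Let $j$ be sufficiently large. Let $\nu$ be a $\Gamma_1(N)$-invariant $\cO_0$-valued function on coprime pairs with $\nu(-a,-c)=(-1)^j\nu(a,c)$. Then some form $g\in\cO_0\llbracket q\rrbracket$ of weight $j$ on $\Gamma_1(N)$ has $g[a,c]=\nu(a,c)$ for all $(a,c)$.
\end{enumerate}
The first is the $q$-expansion principle for elliptic curves with an embedding of $\mu_{Np}$ \cite[\S12.3]{DI}: the form $h$ is defined over $\cO$, and so are the Tate curves at the cusps with $p\mid c$. For the second, the Hodge bundle is ample on the projective curve $X(3N)$ over $\cO_0$, and the cusps are disjoint sections along which the Tate curve trivializes it (see \cite[Chapter 1]{Katz}). By Serre's vanishing theorem, for large $j$ there is a form on $\Gamma(3N)$ with constant terms $\nu$ and integral expansions at all cusps. We average it over $\Gamma(3N)\backslash\Gamma_1(N)$, whose order $24N$ or $27N$ is prime to $p$.

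\section{Ordinary \texorpdfstring{$\Lambda$}{Lambda}-adic modular forms}\label{sec:ord}

The Hecke operators on $M_\Lambda\subset\Lambda\llbracket q\rrbracket$ commute, preserve $S_\Lambda$, and satisfy $a_1(F|T_n)=a_n(F)$. Beyond this, all that we need from Hida theory is the control theorem.

\begin{theorem}[{\cite[\S7.3]{Hida}, \cite[Proposition 2.6.4]{OhtaES}, \cite[Proposition 2.5.1]{OhtaEC}}]\label{thm:control}
The modules $M_\Lambda$ and $S_\Lambda$ are free of finite rank over $\Lambda$. For $k\geq2$, specialization induces isomorphisms $M_\Lambda/(\ker v_k)M_\Lambda\cong eM_k$ and $S_\Lambda/(\ker v_k)S_\Lambda\cong eS_k$.
\end{theorem}

\begin{lemma}\label{lem:qexp}
\textup{(1)} The $q$-expansion map $M_\Lambda/\fm M_\Lambda\to(\Lambda/\fm)\llbracket q\rrbracket$ is injective.

\textup{(2)} If $F\in\Lambda\llbracket q\rrbracket$ and $v_k(F)\in eM_k$ for infinitely many $k$, then $F\in M_\Lambda$.
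\end{lemma}

\begin{proof}
We have $M_\Lambda/\fm M_\Lambda=eM_k/\pi eM_k$, and $eM_k$ is saturated in $\cO\llbracket q\rrbracket$. This gives (1). By Nakayama's lemma, suitable coefficients $a_{n_1},\dots,a_{n_r}$ then form a basis of $M_\Lambda^\vee$. In (2), subtract an element of $M_\Lambda$ so that these coefficients of $F$ vanish. They are also coordinates on each $eM_k$. Thus $v_k(F)=0$ for infinitely many $k$, and $F=0$.
\end{proof}

Recall that $\cL(\chi)\in\Lambda$ unless $\chi_0=\omega^{-2}$, and that $(\kappa(u)-1)\cL(\omega^{-2})$ is a unit of $\Z_p\llbracket X\rrbracket$ \cite[Theorem 7.10, Lemma 7.12]{Wash}. Hence
\[
Z=2\,\cL(\omega^{-2})^{-1}E_{\omega^{-2},\one;1}\in\Z_p\llbracket X\rrbracket\llbracket q\rrbracket
\quad\text{satisfies}\quad Z\equiv1\pmod\fm .
\]
For $k>2$, the form $v_k(Z)$ is the ordinary Eisenstein series of weight $k$, level $p$ and character $\omega^{-k}$ with constant term $1$. So $Z\in M_\Lambda$, and
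\begin{equation}\label{eq:Z}
v_k(Z)[a,c]=\omega(a)^k\qquad\text{if }p\mid c .
\end{equation}

\section{The \texorpdfstring{$\Lambda$}{Lambda}-adic constant term map}\label{sec:ct}

\subsection{The exact sequence}
Let $C$ be the free $\Lambda$-module of functions $\Sigma\to\Lambda$.

\begin{prop}\label{prop:exact}
There is an exact sequence of $\Lambda$-modules
\[
0\longrightarrow S_\Lambda\longrightarrow M_\Lambda\xrightarrow{\ \ct\ }C\longrightarrow0
\]
such that $v_k(\ct(F)(x))=v_k(F)[x]$ for all $F\in M_\Lambda$, $x\in\Sigma$ and sufficiently large $k\in\cK$.
\end{prop}

\begin{proof}
Let $k\in\cK$ and $h\in M_k$. By \eqref{eq:shift},
\[
(h|T_p)[a,c]=\frac1p\sum_{j=0}^{p-1}d_j^{\,k}\,h\Bigl[\frac{a+jc}{d_j},\frac{pc}{d_j}\Bigr],\qquad d_j=\gcd(a+jc,p).
\]
If $p\mid c$, this equals $h[a,pc]$, because $c$ and $pc$ generate the same subgroup of $\Z/Np\Z$. Since $(a,c)\mapsto(a,pc)$ permutes $\Sigma$, the forms $h$ and $eh$ have the same constant terms on $\Sigma$. If these vanish, then at any other cusp only a term with $d_j=p$ survives, and it carries the factor $p^{k-1}$. In that case all constant terms of $h|T_p^r$ tend to $0$, so $eh$ is a cusp form.

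Next fix $x\in\Sigma$. Its indicator function depends only on $(a,c)$ modulo $N$ and on $a$ modulo $p$. Expanding in characters of the latter variable, write it as $\sum_j\omega(a)^{2-j}\nu_j(a,c)$. Here $j$ runs over $p-1$ consecutive large integers, and $\nu_j$ is as in (C2). Let $g_j$ be the corresponding forms. Let $Z_j$ be obtained from $Z$ by substituting $u^{-j}(1+X)$ for $1+X$, so that $v_k(Z_j)=v_{k-j}(Z)$, and put $B=\sum_jg_jZ_j$. For large $k\in\cK$ we have $v_k(B)\in M_k$, and by \eqref{eq:Z} its constant term is $1$ at $x$ and $0$ on the rest of $\Sigma$. Let $B_x$ be a limit point, as $r\to\infty$, of $\sum_na_{np^{r!}}(B)q^n$ in the compact ring $\cO_0\llbracket X,q\rrbracket$. Then $v_k(B_x)=e\,v_k(B)$ for these $k$. So $B_x\in M_\Lambda$ by Lemma \ref{lem:qexp}(2), and $v_k(B_x)$ has the same constant terms on $\Sigma$ as $v_k(B)$.

For such a $k$ and $h\in eM_k$, the form $h-\sum_xh[x]\,v_k(B_x)$ lies in $eM_k$ by (C1), and hence in $eS_k$ by the first paragraph. Theorem \ref{thm:control} and Nakayama's lemma give $M_\Lambda=S_\Lambda+\sum_x\Lambda B_x$. If $F\equiv\sum_x\lambda_xB_x$ modulo $S_\Lambda$, then $v_k(\lambda_x)=v_k(F)[x]$ for all large $k\in\cK$. Thus $\lambda_x$ is determined by $F$, and we set $\ct(F)(x)=\lambda_x$.
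\end{proof}

\subsection{Constant terms of Eisenstein series}

\begin{prop}\label{prop:eis}
If $(\theta,\psi)$ is not polar, then $E_{\theta,\psi;t}\in M_\Lambda$ and $\ct(E_{\theta,\psi;t})=A_{\theta,\psi}\,w$, where $w\in C$ has the following properties.
\begin{enumerate}
\item $w(\alpha a,\beta c)=\theta(\alpha)^{-1}\psi(\beta)\,w(a,c)$ for $\alpha,\beta\in(\Z/Np\Z)^\times$.
\item $w$ vanishes at some cusp of $\Sigma$, unless $f_\theta\mid p$ and $\psi=\one$.
\item The values of $w$ generate $\fb_{\theta,\psi}$, and $Qw\cap C=\Lambda w$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $f=f_\theta$ and let $k\in\cK$. For a primitive character $\chi$ put
\[
c_k(\chi)=\frac{(-2\pi i)^k\,\tau(\bar\chi)}{(k-1)!\,f_\chi^k},
\]
where $\tau$ is the Gauss sum and $2\pi i$ is the usual complex number. For even $\chi$, the functional equation reads $2L(k,\bar\chi)=c_k(\chi)L(1-k,\chi)$. Lipschitz summation gives the familiar expansion
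\[
h(z):=\frac1{2c_k(\theta_0)}\sum_{(n,n')\neq(0,0)}\frac{\psi(n)\bar\theta_0(n')}{(nfz+n')^k}
=\frac{\psi(0)L(1-k,\theta_0)}2+\sum_{d,n\geq1}\theta_0(d)\psi(n)d^{k-1}q^{dn}
\]
of a form on $\Gamma_1(fM_\psi)$; this does not require $\psi$ to be primitive. The terms contributing to $h[a,c]$ are those with $(nf,n')=j(-c,a)$, and they contribute $\psi(-jc/f)\bar\theta_0(ja)j^{-k}$ to the sum. Only $j$ prime to $f$ matter. Summing over $j\neq0$ and applying the functional equation to $L(k,\xi)$, we obtain
\begin{equation}\label{eq:classical}
h[a,c]=\frac{\psi(-1)\,\tau(\xi)}{2\,\tau(\bar\theta_0)}\Bigl(\frac f{f_\xi}\Bigr)^k
L(1-k,\xi^{-1})\prod_{\ell\mid fM_\psi}\bigl(1-\xi(\ell)\ell^{-k}\bigr)\cdot\bar\theta_0(a)\,\psi(c/f).
\end{equation}
The characters $\xi$ and $\bar\theta_0$ have the same component at $p$, so $f/f_\xi$ and $\tau(\xi)/\tau(\bar\theta_0)$ are $p$-adic units. The factor in front of the $L$-value is therefore the image under $v_k$ of a fixed unit of $\Lambda$.

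To obtain $v_k(E_{\theta,\psi;t})$ from $h$, apply $h(z)\mapsto h(z)-\theta_0(\ell)\ell^{k-1}h(\ell z)$ for each prime $\ell\mid pM_\theta$ with $\ell\nmid f$, and then replace $z$ by $tz$. The result has level dividing $Np$, and its $q$-expansion shows that it has $T_p$-eigenvalue $\psi(p)$. As the pair is not polar, $E_{\theta,\psi;t}$ lies in $\Lambda\llbracket q\rrbracket$, and so in $M_\Lambda$ by Lemma \ref{lem:qexp}(2).

By \eqref{eq:shift}, the constant term of $h(\ell z)$ at $(a,c)$ is $h[a,c/\ell]$ if $\ell\mid c$, and $\ell^{-k}h[\ell a,c]$ otherwise. With $r=\operatorname{ord}_\ell(c)$, the operation at $\ell$ therefore replaces the factor $\psi(\ell)^r$ of $\psi(c/f)$ in \eqref{eq:classical} by
\[
1-\ell^{-1}\quad\text{if }r=0,\qquad\qquad
\psi(\ell^{r-1})\bigl(\psi(\ell)-\theta_0(\ell)\ell^{k-1}\bigr)\quad\text{if }r>0,
\]
and leaves the factors at other primes alone. On $\Sigma$, the operation at $\ell=p$ is multiplication by $1-\xi^{-1}(p)p^{k-1}$, which turns $L(1-k,\xi^{-1})$ into $v_k(\cL(\xi^{-1}))$. (If $p\mid f$, these two are already equal.) Let $D$ be the product of the primes $\ell\mid M_\theta$ with $\ell\nmid pf$. For $t=1$ we conclude that, up to a unit of $\Lambda$ independent of the cusp,
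\[
w(a,c)=\bar\theta_0(a)\,\psi\Bigl(\frac c{fd}\Bigr)
\prod_{\ell\mid d}\Bigl(\psi(\ell)-\theta_0(\ell)\frac{\kappa(\ell)}\ell\Bigr)
\prod_{\ell\mid D/d}\bigl(1-\ell^{-1}\bigr),\qquad d=\gcd(c,D).
\]

Property (1) is visible in this formula. For (2), we have $w(1,p)=0$ if $f\nmid p$, and $w(1,pfDM_\psi)=0$ if $M_\psi>1$. All values lie in $\fb_{\theta,\psi}$, and the values $w(1,pfd)$ with $d\mid D$ generate it. No prime element of the factorial ring $\Lambda$ divides all of them: up to units only $\pi$ can divide $\ell-1$, whereas $\psi(\ell)-\theta_0(\ell)\kappa(\ell)/\ell$ is nonconstant modulo $\pi$ because $s(\ell)\neq0$. This proves (3).

For general $t$, formula \eqref{eq:shift} replaces $w(a,c)$ by $\kappa(g/t)\,w(ta/g,c/g)$, where $g=\gcd(t,c)$. This preserves (1). It also preserves the set of values up to units, since multiplication by $t$ permutes the reduced fractions $a/c$ with $p\mid c$. So (2) and (3) persist.
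\end{proof}

\section{Hida duality}\label{sec:duality}

Assume the hypotheses of Theorem \ref{thm:main}, and write $\ct(E_i)=A_{\theta_i,\psi_i}w_i$ as in Proposition \ref{prop:eis}. Let $\Delta$ be the prime-to-$p$ part of $(\Z/Np\Z)^\times\times(\Z/Np\Z)^\times$. Its action on $\Sigma$ decomposes $C$ as a direct sum of eigenspaces. Two pairs of characters agree on $\Delta$ exactly when they are congruent modulo $\pi$. By Proposition \ref{prop:eis}(1), \emph{the $w_i$ lie in distinct eigenspaces}.

\begin{lemma}\label{lem:key}
Every $\lambda\in M_\Lambda^\vee$ agrees on $\cV_Q$ with a $\Lambda$-linear combination of the $a_n$ with $n\geq1$.
\end{lemma}

\begin{proof}
By \eqref{eq:Z}, $\ct(Z)$ is the function $\omega(a)^2$. It lies in the eigenspace $C'$ belonging to the pair $(\omega^{-2},\one)$. There is a cusp $x\in\Sigma$ at which every $w_i$ in $C'$ vanishes. Indeed, there is at most one such $w_i$. If it had no zero, Proposition \ref{prop:eis}(2) would show that $\psi_i=\one$ and that $(\theta_i)_0$ is a power of $\omega$ congruent to $\omega^{-2}$, making the pair polar.

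Let $\phi(F)$ be the value at $x$ of the component of $\ct(F)$ in $C'$. Then $\phi\in M_\Lambda^\vee$ vanishes on $\cV_Q$, and $\phi(Z)$ is a unit. By Lemma \ref{lem:qexp}(1), an element of $M_\Lambda/\fm M_\Lambda$ killed by all $a_n$ with $n\geq1$ is a multiple of $Z$. If $\phi$ kills it too, it is zero. By Nakayama's lemma, $\phi$ and these $a_n$ generate $M_\Lambda^\vee$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) If $F\in\cV_0$, then $\lambda(F)\in\Lambda$ for every $\lambda\in M_\Lambda^\vee$ by the lemma, so $F\in M_\Lambda$. Hence $\cV_0=\cV_Q\cap M_\Lambda$. This is the inverse image under $\ct$ of
\[
C\cap\sum_iQw_i=\bigoplus_i\,(C\cap Qw_i)=\bigoplus_i\Lambda w_i ,
\]
where we used the distinctness of the eigenspaces and Proposition \ref{prop:eis}(3). A form $F_i\in M_\Lambda$ satisfies $A_{\theta_i,\psi_i}F_i-E_i\in S_\Lambda$ exactly when $\ct(F_i)=w_i$. Such forms exist because $\ct$ is surjective, and (1) follows.

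(2) The module $\cV_0=\cV_Q\cap M_\Lambda$ is Hecke-stable. Consider the map
\[
\iota:\fH(\cV)\to\cV_0^\vee,\qquad H\mapsto a_1(\,\cdot\,|H).
\]
If $\iota(H)=0$, then $a_n(F|H)=a_1(F|T_n|H)=0$ for all $F\in\cV_0$ and $n\geq1$, so $F|H=0$ by the lemma. Thus $\iota$ is injective. Each $\iota(H)$ extends to $M_\Lambda$, and $\iota(T_n)=a_n$. By the lemma again, $\iota$ has the same image as the restriction map $M_\Lambda^\vee\to\cV_0^\vee$. Since $M_\Lambda\cong S_\Lambda\oplus C$ and the $w_i$ lie in distinct summands of $C$,
\[
\operatorname{coker}\iota\cong\operatorname{coker}\Bigl(C^\vee\to\bigoplus_i(\Lambda w_i)^\vee\Bigr)\cong\bigoplus_i\Lambda/\fb_{\theta_i,\psi_i}.
\]
This module is torsion, so each element of $\fH(\cV)^\vee$ is given by pairing with a unique $F\in\cV_Q$. Evaluating at the $T_n$ shows that $F\in\cV_0$. Therefore $\cV_0=\fH(\cV)^\vee$, and the pairing is perfect exactly when the cokernel vanishes.
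\end{proof}

\subsection{The cuspidal Hecke algebra modulo the Eisenstein ideal}

\begin{proof}[Proof of Corollary \ref{cor:ideal}]
Put $E=E_{\theta,\psi;1}$ and $\cV=S_\Lambda+\Lambda E$, and let $J$ be the kernel of $\fH_\Lambda\to\fh_\Lambda$. As $E$ is a normalized eigenform, $H\mapsto a_1(E|H)$ identifies $\fH_\Lambda/\operatorname{Ann}(E)$ with $\Lambda$. So
\[
\fh_\Lambda/I_{\theta,\psi}\cong\Lambda/\{a_1(E|H):H\in J\}.
\]
For $H\in J$, the linear form $a_1(\,\cdot\,|H)$ factors through $M_\Lambda/S_\Lambda=C$. Conversely, by Lemma \ref{lem:key}, any linear form on $M_\Lambda$ that kills $S_\Lambda$ agrees on $\cV$ with some $a_1(\,\cdot\,|H)$. This $H$ lies in $J$, since $a_n(G|H)=a_1(G|T_n|H)=0$ for $G\in S_\Lambda$. The ideal above is therefore generated by the values of $\ct(E)$, and it equals $A_{\theta,\psi}\fb_{\theta,\psi}$.
\end{proof}

\subsection{Comparison with the original statement}\label{ss:compare}

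The conclusion of \cite[Theorem 5.5]{La} is that $\cV_0$ is spanned by $S_\Lambda$ and certain forms $\mathcal F_i\in M_\Lambda$, and that the pairing is perfect. By \cite[(5.1)]{La}, the form $\mathcal F_i$ is congruent modulo $S_\Lambda\otimes Q$ to a unit multiple of $\rho_iE_i/A_{\theta_i,\psi_i}$, where $\rho_i$ is the value for $(\theta_i,\psi_i)$ of
\[
\rho=\prod_{\substack{\ell\mid M_\psi\\ \ell\nmid f_\theta f_\psi}}\bigl(\kappa(\ell)-\xi(\ell)\bigr).
\]
(The normalizing factor $\delta_{\theta,\psi}$ of \cite{La} cancels in this quotient.)

\begin{proof}[Proof of Corollary \ref{cor:compare}]
Suppose that $(\theta_i,\psi_i)$ is polar. At the pole $1+X=u^{-2}$ of $\cL(\omega^{-2})$, each Euler factor $1-\omega^{-2}(\ell)\kappa(\ell)/\ell$ takes the nonzero value $1-\ell^{-1}$. So $\cL(\theta_i)\notin\Lambda$, and $E_i$ lies in $\cV_0$ but not in $M_\Lambda$.

If no pair is polar, Theorem \ref{thm:main} applies. It shows that the $\mathcal F_i$ span $\cV_0/S_\Lambda$ exactly when all $\rho_i$ are units, and that the pairing is perfect exactly when all $\fb_{\theta_i,\psi_i}$ equal $\Lambda$. Since $\kappa(\ell)\equiv\ell^2\pmod\fm$, these conditions fail precisely in cases (b) and (c).
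\end{proof}

\begin{remark}
Each exception occurs with $m=1$ and $E_1$ an eigenform, where hypotheses (i) and (ii) of \cite{La} are vacuous. For (a), take $N=1$ and the pair $(\omega^{-2},\one)$. For (b), take $N=\ell$ a prime with $\ell\equiv\pm1\pmod p$, let $\theta=\one$, and let $\psi$ be the trivial character modulo $\ell$.

For (c), take $p=5$, $N=11$, $\psi=\one$, and $\theta$ the trivial character modulo $11$. Then $A_{\theta,\psi}=\cL(\one)$ is a unit, since $v_2(\cL(\one))=1/3$, while $\fb_{\theta,\psi}=(5,X)$. Over $\Z_5$, Corollary \ref{cor:ideal} gives $\fh_\Lambda/I_{\theta,\psi}\cong\mathbb F_5$. This reflects the classical Eisenstein congruence modulo $5$ for the weight two newform of level $11$ \cite{Mazur}, which the quotient $\Lambda/(A_{\theta,\psi})=0$ of \cite[Proposition 5.6]{La} does not detect.
\end{remark}

\begin{remark}
Hypotheses (i) and (ii) of \cite{La} refer to a family of series $E_i$ spanning $\cV_Q$ modulo cusp forms. We have counted the existence of this family among the assumptions, because Hecke stability alone does not imply it. To see this, let $\ell,\ell'$ be distinct primes other than $p$, let $N=(\ell\ell')^3$, and let $\theta=\psi$ be trivial modulo $\ell\ell'$. The span of $S_\Lambda$, $E_{\theta,\psi;1}$ and $E_{\theta,\psi;\ell}+nE_{\theta,\psi;\ell'}$ is Hecke-stable for every integer $n$. These spans are distinct, whereas only finitely many triples $(\theta,\psi,t)$ occur at level $N$.
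\end{remark}

\begin{thebibliography}{99}

\bibitem{BDP} A. Betina, M. Dimitrov and A. Pozzi, \emph{On the failure of Gorensteinness at weight $1$ Eisenstein points of the eigencurve}, arXiv:1804.00648.

\bibitem{Chai} C.-L. Chai, \emph{Arithmetic minimal compactification of the Hilbert--Blumenthal moduli spaces}, Ann. of Math. \textbf{131} (1990), 541--554.

\bibitem{DK} S. Dasgupta and M. Kakde, \emph{On constant terms of Eisenstein series}, arXiv:2010.00650.

\bibitem{DI} F. Diamond and J. Im, \emph{Modular forms and modular curves}, in Seminar on Fermat's Last Theorem, CMS Conf. Proc. \textbf{17} (1995), 39--133.

\bibitem{Em} M. Emerton, \emph{The Eisenstein ideal in Hida's ordinary Hecke algebra}, Internat. Math. Res. Notices (1999), no.~15, 793--802.

\bibitem{Hida} H. Hida, \emph{Elementary theory of $L$-functions and Eisenstein series}, Cambridge University Press, 1993.

\bibitem{Katz} N. Katz, \emph{$p$-adic properties of modular schemes and modular forms}, Lecture Notes in Math. \textbf{350} (1973), 69--190.

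\bibitem{La} M. J. Lafferty, \emph{Hida duality and the Iwasawa main conjecture}, arXiv:1508.03090.

\bibitem{Mazur} B. Mazur, \emph{Modular curves and the Eisenstein ideal}, Publ. Math. IH\'ES \textbf{47} (1977), 33--186.

\bibitem{MW} B. Mazur and A. Wiles, \emph{Class fields of abelian extensions of $\mathbb{Q}$}, Invent. Math. \textbf{76} (1984), 179--330.

\bibitem{OhtaES} M. Ohta, \emph{On the $p$-adic Eichler--Shimura isomorphism for $\Lambda$-adic cusp forms}, J. Reine Angew. Math. \textbf{463} (1995), 49--98.

\bibitem{OhtaEC} M. Ohta, \emph{Ordinary $p$-adic \'etale cohomology groups attached to towers of elliptic modular curves}, Compositio Math. \textbf{115} (1999), 241--301.

\bibitem{OhtaCM} M. Ohta, \emph{Congruence modules related to Eisenstein series}, Ann. Sci. \'Ecole Norm. Sup. \textbf{36} (2003), 225--269.

\bibitem{PW} R. Pollack and P. Wake, \emph{Iwasawa invariants in residually reducible Hida families}, arXiv:2401.14518.

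\bibitem{Shih} S.-C. Shih, \emph{On congruence modules related to Hilbert Eisenstein series}, arXiv:1801.01674.

\bibitem{Si} J. Silliman, \emph{Group ring valued Hilbert modular forms}, arXiv:2009.14353.

\bibitem{Wash} L. Washington, \emph{Introduction to cyclotomic fields}, 2nd ed., Springer, 1997.

\bibitem{Wiles} A. Wiles, \emph{The Iwasawa conjecture for totally real fields}, Ann. of Math. \textbf{131} (1990), 493--540.

\end{thebibliography}

\end{document}
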